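# A character formula and a short proof of the structure theorem for Calogero–Moser cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnafé and Rouquier attach cells, families and cellular characters to a complex reflection group, and prove that they share the basic properties of their Kazhdan–Lusztig counterparts. We give a short proof of these results for all groups and all parameters, starting from the PBW theorem. The main tool is a formula for the trace of an arbitrary element of the Cherednik algebra on a Verma module.

## 1. Introduction

### 1.1. Definitions

Let $k$ be a field of characteristic $0$, let $V$ be a $k$-vector space of dimension $n$, and let $W\subset GL(V)$ be a finite group generated by reflections. Put $N=|W|$, $\varepsilon=\det$ and $e=N^{-1}\sum_w w$. The letter $s$ runs over the reflections, and $\alpha_s\in V^*$ has kernel $V^s$. For $E\in\operatorname{Irr}W$, let $\chi_E$ be its character, and let $b_E$ be the least $i$ such that $E$ occurs in $S^iV$.

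Let $A$ be the polynomial ring over $k$ in variables $c_s$, one for each conjugacy class of reflections. The rational Cherednik algebra $H$ at $t=0$ is the quotient of $A\otimes (T(V\oplus V^*)\rtimes W)$ by the relations
$$[x,x']=[y,y']=0,\qquad [y,x]=\sum_s c_s\langle s(y)-y,x\rangle\, s\qquad(x,x'\in V^*,\ y,y'\in V).$$
Its centre $Z$ is a normal domain, finite of rank $N$ over $P=A\otimes k[V]^W\otimes k[V^*]^W$. This and the other facts implicit in the following definitions are proved below.

**Cells.** Let $M$ be a Galois closure of $\operatorname{Frac}Z/\operatorname{Frac}P$, with group $G$, and let $R$ be the integral closure of $P$ in $M$. There are $N$ embeddings $Z\to R$ over $P$. They are labelled by $W$ as follows.

Setting all $c_s=0$ sends $z\in Z$ to an element $z_0\in k[V\times V^*]^W$. Extend the resulting map on $P$ to a homomorphism $\iota$ from $R$ to an algebraic closure of $k(V\times V^*)$. Then $\sigma_w$ is the embedding with $\iota\sigma_w(z)=(w,1)z_0$, where $(w,1)$ acts by $w$ on the variables $y$ and fixes the variables $x$.

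Thus $G$ acts on the set $W$. For a prime $\mathfrak r$ of $R$, the *$\mathfrak r$-cells* are the orbits of the inertia group of $\mathfrak r$.

Fix any prime $\mathfrak c$ of $A$, with residue field $F$. The primes
$$\mathfrak p^L=(\mathfrak c,\ k[V^*]^W_+),\qquad \bar{\mathfrak p}=(\mathfrak c,\ k[V]^W_+,\ k[V^*]^W_+)$$
of $P$ have residue fields $K=F(V)^W$ and $F$. Choose primes $\mathfrak r^L\subset\bar{\mathfrak r}$ of $R$ above them. The corresponding cells are the *left cells* and the *two-sided cells*. Right cells are treated by exchanging $V$ and $V^*$.

**Families and cellular characters.** The Verma module is $\Delta(E)=H\otimes_{k[V^*]\rtimes W}E$, where $V$ kills $E$. Put
$$\bar H=F\otimes_PH,\qquad \bar\Delta(E)=F\otimes_P\Delta(E),\qquad H^L=K\otimes_PH.$$
Each $\bar\Delta(E)$ has a unique simple quotient $L(E)$. The blocks of $\bar H$ therefore partition $\operatorname{Irr}W$ into *families*. The *cellular character* of a simple $H^L$-module $S$ is $\sum_E[K\otimes_P\Delta(E):S]\,\chi_E$.

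### 1.2. The theorem

The monograph [BR] does not single out one statement as its main theorem. Its central result is the structure theory of the objects just defined, which we collect in one statement.

**Theorem A (Bonnafé–Rouquier).**

1. *Blocks.* The simple $M\otimes_PH$-modules are $N$-dimensional modules $\mathcal L_w$ $(w\in W)$, on which $Z$ acts through $\sigma_w$. For every prime $\mathfrak r$ of $R$, their partition into blocks of $R_{\mathfrak r}\otimes_PH$ is the partition into $\mathfrak r$-cells.

2. *Two-sided cells.* Let $\Omega_E:Z\to F$ be the central character of $L(E)$. The families are the fibres of $E\mapsto\Omega_E$, and they correspond bijectively to the primes of $Z$ above $\bar{\mathfrak p}$. Two-sided cells correspond bijectively to families, by $\Gamma\mapsto\mathcal F_\Gamma=\{E:\sigma_w\equiv\Omega_E \bmod\bar{\mathfrak r}\}$ for $w\in\Gamma$. Moreover
$$|\Gamma|=\sum_{E\in\mathcal F_\Gamma}(\dim E)^2.$$

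3. *Left cells.* The simple $H^L$-modules correspond bijectively to the primes of $Z$ above $\mathfrak p^L$. So do the orbits of left cells under the decomposition group of $\mathfrak r^L$, by $C\mapsto\mathfrak z_C=\sigma_w^{-1}(\mathfrak r^L)$ for $w\in C$. Let $[C]$ be the cellular character attached to $\mathfrak z_C$. Then $\dim[C]=|C|$, and $\sum_C[C]$ is the regular character. If $C\subset\Gamma$, all constituents of $[C]$ lie in $\mathcal F_\Gamma$.

4. *Gaudin operators.* Let $\mathbb F$ be an algebraic closure of $F(V)$. The elements $\mathcal D_y=\sum_s\varepsilon(s)c_s\langle y,\alpha_s\rangle\alpha_s^{-1}s$ generate a commutative subalgebra of the group algebra $\mathbb FW$. Its primitive idempotents $f_C$ are indexed by the left cells, and $\mathbb FWf_C$ affords $[C]$.

5. *Minimal $b$-invariant.* Each family, and the set of constituents of each $[C]$, has a unique member $E$ with least $b_E$. This $E$ occurs exactly once in $S^{b_E}V$.

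6. *Rank one (Thiel's conjecture).* There are positive integers $d_{E'}$ such that $[\bar\Delta(E):L(E')]=d_{E'}\dim E$ whenever $E$ and $E'$ lie in the same family.

7. *Smooth points.* If $F\otimes_AZ$ is regular at $\ker\Omega_E$, then $\{E\}$ is a family. The left cells in its two-sided cell form one orbit of the decomposition group, and each has $[C]=\chi_E$.

8. *Sign symmetry.* Suppose that all reflections have order $2$ and that $w_0=-1\in W$. Then multiplication by $w_0$ permutes the cells, with $\mathcal F_{\Gamma w_0}=\mathcal F_\Gamma\otimes\varepsilon$ and $[Cw_0]=\varepsilon[C]$.

See [BR, §§7.4, 8.3, 9.4, 11.2, 12.2, 13.2–13.3, 13.5, 14.4]. The monograph also contains comparisons with Hecke algebras, a description of cells by paths, and computations for particular groups. Those are separate results, and we do not reprove them.

### 1.3. Earlier proofs and what is new

The proof in [BR] builds on Etingof–Ginzburg [EG] and Gordon [G]. It uses highest weight categories, Müller's theorem on blocks, and decomposition maps over $R$. Part (7) also uses Białynicki-Birula's theorem and Serre's intersection multiplicities.

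I know of alternative proofs for two parts.

- Bellamy and Thiel [BT] prove the rank one property for a wider class of algebras. To reach (6) they use the Frobenius structure of $H$, the Gorenstein property of $Z$, a theorem of Lorenz and Fitzgerald Tokoly on the Higman map, Müller's theorem and BGG reciprocity.
- Bellamy [Bel] gives an algebraic route to (7), using graded projective covers and the symplectic form.

We use none of these tools. Write $A[V]=A\otimes k[V]$. For $z=\sum f_iw_ig_i\in Z$, with $f_i\in A[V]$, $w_i\in W$ and $g_i\in k[V^*]$, put
$$\Phi(z)=\sum f_i\,g_i(0)\,w_i\in A[V]W.$$
Here $A[V]W$ is the ordinary group algebra, in which $W$ commutes with the coefficients. Let $\tau:H\to Z$ be the reduced trace, constructed in §2. The module $\Delta(E)$ is free of finite rank over the central subring $A[V]^W$, so we can take traces over that ring.

**Theorem B.** *For all $h\in H$ and $E\in\operatorname{Irr}W$,*
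$$\operatorname{tr}_{A[V]^W}\big(h\mid\Delta(E)\big)=\chi_E\big(\Phi(\tau h)\big).$$

This formula, which I have not found in the literature, and the resulting proof of Theorem A are the contributions of this paper. Evaluated at $0\in V$, the formula gives the blocks and the rank one property directly. Evaluated at an arbitrary point, it lets one argument treat both families and cellular characters.

Several ideas are borrowed, although we prove everything we need from them. The Dunkl operators and the structural statements in §2 are in [EG]. The filtration in §4 and its use with a local algebra come from [BR, §§5.1, 7.4]. The tangent space count in §7 is adapted from [Bel]. Reduced traces are a standard tool for algebras finite over their centres; see [DPRR] and [BT].

Besides textbook algebra, we use three classical facts.

- **PBW** [EG, Theorem 1.3]. Multiplication $A[V]\otimes kW\otimes k[V^*]\to H$ is bijective.
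- **Chevalley–Shephard–Todd** [Br, Theorem 4.1]. The ring $k[V^*]^W$ is polynomial on $n$ homogeneous generators. The coinvariant algebra $U=k[V^*]/(k[V^*]^W_+)$ is the regular representation of $W$, and $k[V^*]\cong k[V^*]^W\otimes U$ as graded modules over $k[V^*]^W$ and $W$. The same holds for $k[V]$.
- **Splitting** [Ben, Bes]. The algebra $kW$ is split. This is automatic for $k=\mathbb C$.

## 2. The reduced trace

In this section, $A$ may also be replaced by $F$.

For a reflection $s$, the element $s(x)-x$ is a multiple of $\alpha_s$, and
$$\langle s(y)-y,x\rangle=-\varepsilon(s)\langle y,s(x)-x\rangle .$$
This has two consequences. First, the presentation of $H$ is symmetric under exchanging $V$ with $V^*$ and $c_s$ with $\varepsilon(s)c_s$. Second, the element
$$a_y=\sum_s\varepsilon(s)c_s\langle y,\alpha_s\rangle\alpha_s^{-1}s\ \in\ A\otimes(k(V)\rtimes W)$$
satisfies $[y,x]=-[a_y,x]$. By the Leibniz rule, $[y,f]=-[a_y,f]$ for all $f\in k[V]$. Hence $k[V]^W$ is central. By symmetry $P\subset Z$, and by PBW the $P$-module $H$ is free of rank $N^3$.

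Let $H'$ and $H''$ be obtained from $H$ by inverting the nonzero elements of $k[V]^W$ and of $k[V^*]^W$, respectively. Let $H'''$ be obtained by inverting both sets. Their centres $Z',Z'',Z'''$ are the corresponding localizations of $Z$. By PBW,
$$H'=A\otimes k(V)\otimes kW\otimes k[V^*],\qquad H''=A\otimes k[V]\otimes kW\otimes k(V^*).$$
So, inside $H'''$,
$$H'\cap H''=H.\tag{2.1}$$

**Lemma 1.** *The ring $Z'$ is a normal domain. There is an isomorphism $H'\cong\operatorname{Mat}_N(Z')$ sending $e$ to the matrix unit $e_{11}$. The same holds for $H''$.*

*Proof.* The element $\xi_y=y+a_y$ commutes with $k(V)$, and $w\xi_yw^{-1}=\xi_{w(y)}$. Let $D$ be the subalgebra generated by $A$, $k(V)$ and the $\xi_y$. Then $H'=\sum_wDw$. Right multiplication by $f\in k(V)$ acts on $Dw$ as the left scalar $w(f)$. Hence this sum is direct, and $D$ is the centralizer of $k(V)$.

Take the component in $D$ of the identity $[\xi_y-a_y,\ \xi_{y'}-a_{y'}]=0$. The mixed terms lie in $\bigoplus_sDs$, so they contribute nothing. The component of $a_ya_{y'}$ is
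$$\sum_s c_sc_{s^{-1}}\frac{\langle y,\alpha_s\rangle\langle y',\alpha_s\rangle}{\alpha_s\,s(\alpha_s)},$$
which is symmetric in $y$ and $y'$. Thus $[\xi_y,\xi_{y'}]=0$.

Since $\xi_y-y$ has degree $0$ in the variables $y$, PBW shows that $D$ is a polynomial ring over $A\otimes k(V)$. The centralizer $D^W$ of $k(V)\rtimes W$ commutes with $D$ and $W$. So it equals $Z'$, which is therefore a normal domain.

By Galois theory, $k(V)\rtimes W=\operatorname{End}_{k(V)^W}k(V)$. This is an $N\times N$ matrix algebra over the central subfield $k(V)^W$, and $e$ is a projection of rank one. A ring containing a full system of matrix units is the matrix ring over their centralizer. This proves the claim for $H'$, and the claim for $H''$ follows by symmetry. ∎

Let $\tau:H'\to Z'$ be the matrix trace. Then $\tau(1)=N$ and $\tau(e)=1$. As in any matrix algebra,
$$h-\tau(h)/N\ \text{ is a sum of commutators in }H'.\tag{2.2}$$

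**Proposition 2.**

(a) *We have $\tau(H)\subset Z$, and $z\mapsto ze$ is an isomorphism $Z\to eHe$.*

(b) *The ring $Z$ is a normal domain, finitely generated and projective of rank $N$ over $P$.*

(c) *We have $H=\operatorname{End}_Z(He)$.*

*Proof.* (a) The algebra $H'''\cong\operatorname{Mat}_N(Z''')$ has only one $Z'''$-linear form that kills commutators and sends $1$ to $N$. So the matrix traces of $H'$ and $H''$ agree on $H$. By (2.1), their common value lies in $Z'\cap Z''=Z$. Since $e=e_{11}$, the restriction of $\tau$ to $eHe$ is inverse to $z\mapsto ze$.

(b) The ring $Z=Z'\cap Z''$ is a normal domain by Lemma 1. The projection $\tau/N$ makes it a direct summand of the free $P$-module $H$. Its rank is $N^3/N^2$.

(c) A $Z$-endomorphism of $He$ extends to $H'e$ and $H''e$. By Lemma 1, these extensions are given by unique elements of $H'$ and $H''$. The two elements agree because $H'''e$ is a faithful $H'''$-module. Now apply (2.1). ∎

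The formation of $eHe$ commutes with base change. So (a), applied over $A$ and over $F$, shows that $F\otimes_AZ$ is the centre of $F\otimes_AH$. In particular, setting all $c_s=0$ turns $Z$ into $k[V\times V^*]^W$.

## 3. The character formula

Let $E$ be any finite-dimensional $kW$-module. An element $z\in Z$ acts $A[V]$-linearly on $\Delta(E)=A[V]\otimes E$, and it sends $1\otimes u$ to $\Phi(z)u$. So it acts as $\Phi(z)$. Taking $E=kW$ shows that $\Phi$ is a ring homomorphism.

Since $z$ commutes with $W$, the element $\Phi(z)$ is invariant when $W$ acts simultaneously on the coefficients and by conjugation. Therefore the characteristic polynomial of $\Phi(z)$ on $E$ has coefficients in $A[V]^W$. Also, the value of $\Phi(z)$ at $0\in V$ is central in $AW$.

**Proof of Theorem B.** We may compute the trace after inverting the nonzero elements of $k[V]^W$. By (2.2), the trace of $h$ is then $1/N$ times that of $z=\tau(h)$. The operator $z$ is linear over $A\otimes k(V)$, with trace $\chi_E(\Phi(z))$. Its trace over $A\otimes k(V)^W$ is therefore
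$$\sum_{w\in W}w\big(\chi_E(\Phi(z))\big)=N\chi_E(\Phi(z)).\qquad∎$$

## 4. The fibre at a point

Let $\mathbb F$ be an algebraically closed field containing $F$, and let $v\in\mathbb F\otimes V$. Evaluation at $(v,0)$ gives a homomorphism $P\to\mathbb F$. Write $X_v=\mathbb F\otimes_PX$, and let $\Lambda_v$ be the set of $P$-algebra homomorphisms $Z\to\mathbb F$.

A finite-dimensional $Z_v$-module $X$ is the direct sum of its generalized eigenspaces $X^\lambda$, for $\lambda\in\Lambda_v$. In particular, the $Z_v^\lambda$ are the local factors of $Z_v$. Distinct homomorphisms are linearly independent and the characteristic is $0$. Hence *the traces of $Z$ on $X$ determine the numbers $\dim X^\lambda$.*

Evaluating $\Phi$ at $v$ gives $\Phi_v:Z_v\to\mathbb FW$. Through this map, $\mathbb F\otimes E$ is a $Z_v$-module. Put
$$m(\lambda,E)=\dim(\mathbb F\otimes E)^\lambda .$$

**Proposition 3.** *Let $\lambda\in\Lambda_v$.*

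(a) *We have $\dim(e\Delta(E)_v)^\lambda=m(\lambda,E)$.*

(b) *We have $\dim Z_v^\lambda=\sum_{E\in\operatorname{Irr}W}m(\lambda,E)\dim E$.*

(c) *Among the irreducible $E$ with $m(\lambda,E)\ne0$, exactly one has least $b_E$. It occurs once in $S^{b_E}V$.*

*Proof.* (a) Apply Theorem B to $h=ze$, for which $\tau(h)=z$. It says that $z$ has the same trace on $e\Delta(E)_v$ as on $\mathbb F\otimes E$.

(b) Define $\Delta(X)=H\otimes_{k[V^*]\rtimes W}X$ for any $U\rtimes W$-module $X$. The functor $X\mapsto e\Delta(X)_v$ is exact, because $\Delta(X)=A[V]\otimes X$ as an $A[V]$-module. We have $\Delta(U)=He/k[V^*]^W_+He$, so Proposition 2(a) gives
$$e\Delta(U)_v\cong Z_v .$$
The submodules $U_{\ge i}$ thus give a descending chain of ideals of $Z_v$, with successive quotients $e\Delta(U_i)_v$. Since $\bigoplus_iU_i$ is the regular representation, (b) follows from (a).

(c) An irreducible $E$ first occurs in $U$ in degree $b_E$, with the same multiplicity as in $S^{b_E}V$. Let $b$ be the least $b_E$ with $m(\lambda,E)\neq0$. By (a), the quotients in the chain have zero $\lambda$-part for $i<b$. Hence $(e\Delta(U_b)_v)^\lambda$ is a nonzero quotient of the local ring $Z_v^\lambda$, so it is indecomposable. By (a) again, exactly one summand in a decomposition of $U_b$ into irreducibles has $m(\lambda,E)\ne0$. ∎

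## 5. Families and the rank one property

We first recall the description of the simple modules from [G]. The elements of $V$ commute and are nilpotent in $\bar H$. So every simple module contains an irreducible $W$-submodule killed by $V$, and is a quotient of some $\bar\Delta(E)$.

The elements of $V^*$ are nilpotent too, and $\bar\Delta(E)/V^*\bar\Delta(E)=F\otimes E$. By Nakayama's lemma, every proper submodule lies in $V^*\bar\Delta(E)$. Hence there is a unique simple quotient $L(E)$, and $L(E)/V^*L(E)=F\otimes E$. The argument applies over any extension of $F$, so the $L(E)$ are absolutely simple and pairwise non-isomorphic.

Now take $v=0$. The central element $\Phi_0(z)\in FW$ acts on $E$ by a scalar, which we call $\Omega_E(z)$. Thus
$$m(\lambda,E)=\begin{cases}\dim E&\text{if }\lambda=\Omega_E,\\0&\text{otherwise.}\end{cases}\tag{5.1}$$
By Proposition 3(b), every element of $\Lambda_0$ is some $\Omega_E$. These take values in the residue field $F$ of $\bar{\mathfrak p}$, so $\Lambda_0$ is in bijection with the set of primes of $Z$ above $\bar{\mathfrak p}$.

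Extend $\tau$ and $\Omega_E$ by $F$-linearity. Theorem B becomes
$$\operatorname{tr}\big(h\mid\bar\Delta(E)\big)=\dim E\cdot\Omega_E(\tau h)\qquad(h\in\bar H).\tag{5.2}$$
Taking $h\in Z$ shows that $\Omega_E$ is the central character of every composition factor of $\bar\Delta(E)$, including $L(E)$. If $\Omega_E\ne\Omega_{E'}$, an idempotent of $F\otimes_PZ$ separates $L(E)$ from $L(E')$, so they lie in different blocks.

Suppose that $\Omega_E=\Omega_{E'}$. Let $f\in\bar H$ be a primitive idempotent with $fL(E')\ne0$. Its trace on a module is the multiplicity of $L(E')$ in that module. So (5.2) gives
$$[\bar\Delta(E):L(E')]=d_{E'}\dim E,\qquad d_{E'}=\Omega_{E'}(\tau f).$$
The case $E=E'$ shows that $d_{E'}>0$. Since $\bar\Delta(E)$ is indecomposable, $L(E)$ and $L(E')$ lie in the same block. Thus the families are the fibres of $E\mapsto\Omega_E$.

It remains to see that $d_{E'}$ is an integer. By Lemma 1, for $h\in H$ the series
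$$\exp\Big(-\sum_{j\ge1}\tau(h^j)t^j/j\Big)=\det(1-th)$$
is a polynomial of degree at most $N$. This property of the left side passes to $\bar H$, by reduction and rescaling of $h$. Taking $h=f$ and applying $\Omega_{E'}$, we find that $(1-t)^{d_{E'}}$ is a polynomial. So $d_{E'}$ is an integer.

This proves **(6)** and the assertions about families in **(2)**. Proposition 3(c) and (5.1) prove **(5)** for families.

## 6. Cells

The next lemma is classical ramification theory; compare [BR, Appendix B]. Let $\Sigma$ be the set of embeddings $Z\to R$ over $P$.

**Lemma 4.** *Let $\pi:R\to\mathbb F$ be a homomorphism to an algebraically closed field, with kernel $\mathfrak r$.*

(a) *The fibres of $\sigma\mapsto\pi\sigma$ on $\Sigma$ are the orbits of the inertia group of $\mathfrak r$.*

(b) *The fibre over a $P$-algebra homomorphism $\lambda:Z\to\mathbb F$ has $\dim(\mathbb F\otimes_PZ)^\lambda$ elements. In particular, it is not empty.*

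(c) *The fibres of $\sigma\mapsto\sigma^{-1}(\mathfrak r)$ are the orbits of the decomposition group of $\mathfrak r$.*

*Proof.* For (b), apply $\pi$ to $\operatorname{tr}_{Z/P}(z)=\sum_\sigma\sigma(z)$ and use the independence of homomorphisms.

In (a) and (c), each orbit clearly lies in a fibre. For the converses, consider $\sigma$ and $g\sigma$ with $g\in G$. Let $G_\sigma$ be the stabilizer of $\sigma$. Since $Z$ is normal, $R^{G_\sigma}=\sigma(Z)$.

If $\pi g\sigma=\pi\sigma$, then $\sum_{u\in G_\sigma}\pi gu=\sum_{u\in G_\sigma}\pi u$ on $R$. By independence, $\pi gu=\pi$ for some $u\in G_\sigma$. Then $gu$ lies in the inertia group and sends $\sigma$ to $g\sigma$.

If $(g\sigma)^{-1}(\mathfrak r)=\sigma^{-1}(\mathfrak r)$, then $g^{-1}\mathfrak r$ and $\mathfrak r$ lie over the same prime of $R^{G_\sigma}$. So $g^{-1}\mathfrak r=u\mathfrak r$ for some $u\in G_\sigma$. Then $gu$ lies in the decomposition group and sends $\sigma$ to $g\sigma$. ∎

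The $N$ homomorphisms $z\mapsto(w,1)z_0$ are distinct, as one sees by taking $z_0=\sum x_iy_i$ for dual bases. So (b), with $\pi=\iota$, justifies the labelling of $\Sigma$ by $W$.

**Proof of (1).** By Lemma 1,
$$M\otimes_PH=\operatorname{Mat}_N(M\otimes_PZ)=\prod_{w\in W}\operatorname{Mat}_N(M).$$
This gives the modules $\mathcal L_w$. The projection $\tau/N$ shows that the centre of $R_{\mathfrak r}\otimes_PH$ is $R_{\mathfrak r}\otimes_PZ$. This ring embeds in $\prod_wR_{\mathfrak r}$ through the $\sigma_w$. The coordinates of an idempotent are $0$ or $1$, and they are constant on cells by Lemma 4(a).

Conversely, let $C$ be a cell. As $k$ is infinite, some $z\in Z$ has distinct residues $\sigma_w(z)\bmod\mathfrak r$ on distinct cells. The polynomials
$$p=\prod_{w\in C}(t-\sigma_w(z)),\qquad q=\prod_{w\notin C}(t-\sigma_w(z))$$
then satisfy $ap+bq=1$ for some $a,b\in R_{\mathfrak r}[t]$. The central element $(bq)(1\otimes z)$ is the indicator function of $C$. ∎

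**Proof of (2).** Take $v=0$, and extend $P\to\mathbb F$ to a homomorphism $\pi$ with kernel $\bar{\mathfrak r}$. By Lemma 4, the two-sided cells correspond to the elements of $\Lambda_0$, hence to the families by §5. The cell attached to $\lambda$ has $\dim Z_0^\lambda$ elements, where $Z_0$ is the fibre at $v=0$. By Proposition 3(b) and (5.1), this number is $\sum_{\Omega_E=\lambda}(\dim E)^2$. ∎

By (5.2), the module $\bigoplus_{E'\in\mathcal F_\Gamma}L(E')^{d_{E'}}$ has character $\Omega_E\circ\tau$ for any $E\in\mathcal F_\Gamma$. This is the reduction modulo $\bar{\mathfrak r}$ of the character $\sigma_w\circ\tau$ of $\mathcal L_w$, for $w\in\Gamma$. So the $d_{E'}$ are the decomposition numbers of $\mathcal L_w$, which is the form of (6) given in [BR, §14.4].

**Proof of (3), and of (5) for left cells.** Let $\mathbb F$ be an algebraic closure of $F(V)$, and let $v$ be the generic point of $V$. Extend $P\to\mathbb F$ to a homomorphism $\pi$ with kernel $\mathfrak r^L$. By Lemma 4, left cells $C$ correspond to elements $\lambda_C\in\Lambda_v$. Their orbits under the decomposition group correspond to the primes $\mathfrak z_C=\ker\lambda_C$ above $\mathfrak p^L$.

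By Lemma 1, $H^L=\operatorname{Mat}_N(K\otimes_PZ)$ with $e=e_{11}$. So its simple modules correspond to the primes $\mathfrak z$ above $\mathfrak p^L$, and multiplicities may be computed after applying $e$. By separability, the residue field of $\mathfrak z$ becomes, over $\mathbb F$, the direct sum of the characters with kernel $\mathfrak z$, each taken once. Proposition 3(a) therefore gives
$$[C]=\sum_Em(\lambda_C,E)\,\chi_E.\tag{6.1}$$
Now $\dim[C]=|C|$ follows from Proposition 3(b) and Lemma 4(b). The identity $\sum_\lambda m(\lambda,E)=\dim E$ says that $\sum_C[C]$ is the regular character. Proposition 3(c) gives (5).

Finally, let $E$ occur in $[C]$, and let $w\in C\subset\Gamma$. For $z\in Z$, let $q\in P[t]$ be the characteristic polynomial of $\Phi(z)$ on $E$. Since $\lambda_C(z)$ is an eigenvalue of $\Phi_v(z)$ on $E$, we have $q(\sigma_w(z))\in\mathfrak r^L\subset\bar{\mathfrak r}$. Modulo $\bar{\mathfrak p}$, the polynomial $q$ equals $(t-\Omega_E(z))^{\dim E}$. Hence $\sigma_w\equiv\Omega_E\bmod\bar{\mathfrak r}$, that is, $E\in\mathcal F_\Gamma$. ∎

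**Proof of (4).** Keep $v$ generic. By Galois descent, the algebra $D$ of Lemma 1 is generated by $k(V)$ and $D^W=Z'$. On the localization of $\Delta(kW)$, the element $\xi_y$ acts $k(V)$-linearly and sends $1\otimes u$ to $a_y(1\otimes u)$. So it acts as $\mathcal D_y$.

Hence the $\mathcal D_y$ generate the $\mathbb F$-algebra $\Phi_v(Z_v)$. By Proposition 3(b), every $\lambda_C$ is a character of this algebra. The corresponding primitive idempotent $f_C$ has rank $m(\lambda_C,E)$ on $E$. So $\mathbb FWf_C$ affords (6.1). ∎

**Proof of (8).** The formulas $x\mapsto x$, $y\mapsto-y$, $w\mapsto\varepsilon(w)w$ define an involution $\theta$ of the $A$-algebra $H$. It fixes $P$ pointwise because $-1\in W$. Also $(\theta z)_0=(w_0,1)z_0$, so $\sigma_w\theta=\sigma_{ww_0}$. By Lemma 4(a), multiplication by $w_0$ permutes the cells.

The element $\Phi(\theta z)$ acts on $E$ as $\Phi(z)$ acts on $E\otimes\varepsilon$. Thus $m(\lambda\theta,E)=m(\lambda,E\otimes\varepsilon)$. Now apply (5.1) and (6.1). ∎

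## 7. Smooth points

We prove **(7)**. Extend scalars from $A$ to $F$, keeping the notation $H,Z,P,\Delta(E)$. By hypothesis, $Z$ is regular at $\mathfrak m=\ker\Omega_E$, where it has dimension $2n$.

*Step 1: the fibre at $\mathfrak m$.* This step is standard [EG, G]. The $2n$ basic invariants lie in $\mathfrak m$. They form a regular sequence on $He$, which is projective over $P$. By the Auslander–Buchsbaum formula, $He$ is free over $Z$ locally at $\mathfrak m$. Proposition 2(c) then gives $H/\mathfrak mH\cong\operatorname{Mat}_N(F)$.

So only one simple module is killed by $\mathfrak m$, and the family is $\{E\}$. The module $\Delta(E)/\mathfrak m\Delta(E)$ is a nonzero semisimple quotient of $\bar\Delta(E)$, so it equals $L(E)$. Since $e(H/\mathfrak mH)e=Z/\mathfrak m=F$, we obtain
$$\dim e\Delta(E)/\mathfrak m\,e\Delta(E)=1.\tag{7.1}$$

*Step 2: the image $B$ of $Z$ in $\operatorname{End}\Delta(E)$ is a domain.* Grade $H$ by $\deg V^*=1$, $\deg V=-1$ and $\deg W=0$. If $z$ has degree $d$, the coefficients of $\Phi(z)$ are homogeneous of degree $d$. So $B$ is non-negatively graded, $B_0=F$, and $\mathfrak m$ is the preimage of $B_+$. Also, $B$ is a finite extension of $F[V]^W$, so it has dimension $n$.

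Let $n_+$ and $n_-$ be the dimensions of the positive and negative parts of $\mathfrak m/\mathfrak m^2$. The algebra $B$ is generated by $n_+$ elements, so $n_+\ge n$.

By §5, every prime above $\bar{\mathfrak p}$ has the form $\ker\Omega_{E'}$. This remains true after exchanging $V$ and $V^*$, so the same argument gives $n_-\ge n$. Regularity gives $n_++n_-\le2n$. Hence $n_+=n$, and $B$ is a polynomial ring.

*Step 3: multiplicity one.* By (7.1) and the graded Nakayama lemma, $e\Delta(E)$ is a cyclic $B$-module. For generic $v$, the module $e\Delta(E)_v$ is therefore a quotient of
$$\mathbb F\otimes_{F[V]^W}B=\mathbb F\otimes_K\operatorname{Frac}B,$$
which is a product of copies of $\mathbb F$. By Proposition 3(a), $m(\lambda,E)\le1$ for all $\lambda$. Moreover, every $\lambda$ with $m(\lambda,E)=1$ has kernel $\ker(Z\to B)$.

By (3), each left cell $C$ in the two-sided cell of $\{E\}$ has $[C]$ equal to a nonzero multiple of $\chi_E$. Therefore $[C]=\chi_E$. All these cells have the same prime $\mathfrak z_C$, so they form one orbit. This completes the proof of Theorem A. ∎
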